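\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Hconjecture}{Huppert's Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remarks}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\hA}{\widehat{\mathrm{A}}}
\newcommand{\hS}{\widehat{\mathrm{S}}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
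\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Huppert's Conjecture for symmetric groups and covers]{Huppert's Conjecture for symmetric groups and for covers of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{character degrees, symmetric groups, covering groups, Huppert's Conjecture}
\subjclass[2020]{Primary 20C15, 20C30, 20D05}

\begin{abstract}
We show that for $n\ge5$ the set of irreducible character degrees determines, up to isoclinism, the symmetric group $\Sym_n$, its double covers, and every perfect central extension of $\Alt_n$. The only exception is that $\Sym_5$ and its double covers have the same degrees. For $n\ge15$ we also show that a finite group whose degrees all occur in $\Alt_n$, and include $n-1$ and $n(n-3)/2$, is the direct product of $\Alt_n$ and an abelian group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

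All groups in this paper are finite. We write $\Irr(G)$ for the set of complex irreducible characters of $G$, and
$$\cd(G)=\{\chi(1)\mid\chi\in\Irr(G)\}$$
for the set of their degrees. Our starting point is a conjecture from \cite{Hupp}.

\begin{Hconjecture}
If $H$ is a nonabelian simple group and $\cd(G)=\cd(H)$, then $G$ is the direct product of $H$ and an abelian group.
\end{Hconjecture}

Bessenrodt, Tong-Viet and Zhang \cite{BTZ} proved this for $H=\Alt_n$. It is not true in general: as reported in \cite{BY}, Wang and Zheng \cite{WZ} have found a counterexample with $H=\PSL_4(5)$. Here we extend the theorem of \cite{BTZ} to the symmetric groups and to the covering groups. Let $\hA_n$ be the double cover of $\Alt_n$, and let $\hS_n$ be either Schur double cover of $\Sym_n$.

\begin{theorem}\label{th:main}
Let $n\ge5$. Let $H$ be $\Sym_n$, $\hS_n$, or a quasisimple group with $H/\bZ(H)\cong\Alt_n$. Unless $H$ is $\Sym_5$ or $\hS_5$, a group $G$ satisfies $\cd(G)=\cd(H)$ if and only if
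$$G'\cong H'\quad\text{and}\quad G/\bZ(G)\cong H/\bZ(H).$$
The groups $\Sym_5$ and $\hS_5$ both have degree set $\{1,4,5,6\}$, and $G$ has this degree set if and only if $G/\bZ(G)\cong\Sym_5$ and $G'\cong\Alt_5$ or $\hA_5$.
\end{theorem}

For these groups $H$, the displayed condition says that $G$ is isoclinic to $H$. When $H$ is quasisimple, it says that $G$ is a central product of $H$ and an abelian group. An immediate consequence answers a question of Vasil'ev \cite[Problem~3.3]{Vas} for $n\ge5$.

\begin{corollary}\label{cor:order}
If $n\ge5$, $|G|=n!$ and $\cd(G)=\cd(\Sym_n)$, then $G\cong\Sym_n$.
\end{corollary}

Our second theorem weakens the hypothesis of \cite{BTZ}. Only the two smallest nontrivial degrees of $\Alt_n$ have to occur in $G$.

\begin{theorem}\label{th:two}
Let $n\ge15$, let $H$ be $\Alt_n$ or $\Sym_n$, and suppose that
$$\{n-1,\ n(n-3)/2\}\subseteq\cd(G)\subseteq\cd(H).$$
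Then $G'\cong\Alt_n$ and $G/\bZ(G)\cong H$. In particular, if $H=\Alt_n$, then $G\cong\Alt_n\times\bZ(G)$.
\end{theorem}

Both theorems are proved in the following steps, which are modelled on \cite{Hupp} and \cite{BTZ}.

\smallskip
{\bf Step 1:} Exclude solvable groups if $n\le14$. If $n\ge15$, find a character of degree $n-1$ whose image is not metabelian.

\smallskip
{\bf Step 2:} Show that $\Alt_n$ is a composition factor of $G$.

\smallskip
{\bf Step 3:} Show that the last term $L$ of the derived series of $G$ is quasisimple.

\smallskip
{\bf Step 4:} Show that $\bC_G(L)$ is central, and identify $L$ and $G/\bZ(G)$.

\begin{remark}
(1) The groups in Theorem~\ref{th:main} were known to be determined by their degrees \emph{with multiplicities}, up to the choice of $\hS_n$; see \cite{TV} and \cite{BNOT}. The quasisimple case of Theorem~\ref{th:main} was conjectured by Hung, Majozi, Tong-Viet and Wakefield \cite{HMTW}, whose results include $\hA_5\cong\SL_2(5)$ and $\hA_6\cong\SL_2(9)$. The coincidence for $\Sym_5$ was noticed in \cite{ADJ}.

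(2) Theorem~\ref{th:two} is sharp in two ways. No single degree would be enough, since every set $\{1,d\}$ with $d>1$ is the degree set of a Frobenius group. Also, the theorem fails for $n=14$: a direct product of two Frobenius groups has degree set $\{1,13,77,1001\}$, which lies in $\cd(\Alt_{14})\cap\cd(\Sym_{14})$.

(3) As in \cite{BTZ}, the proofs use the classification of finite simple groups, Rasala's small degrees \cite{Rasala}, the prime power degrees found in \cite{BBOO,BO}, and a theorem of Debaene \cite{Debaene}. The main theorem of \cite{BTZ} is used only for $H=\Alt_n$ with $n\le14$.

(4) In Step 2 for $n\ge15$ we decompose $\varphi\bar\varphi$, where $\varphi(1)=n-1$. This avoids the long analysis of groups of Lie type in characteristic $2$ that was needed in \cite{BNOT}. In Step 3 we keep the idea of \cite{BTZ} of producing a large degree by counting conjugacy classes. We count in a single stabilizer, which works for every $n\ge5$ and for the covers.
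\end{remark}

Section~\ref{sec:prelim} contains general lemmas, and Section~\ref{sec:degrees} contains the facts on degrees that we need. Steps 1, 2 and 3 occupy Sections~\ref{sec:solvable}, \ref{sec:cf} and \ref{sec:perfect}. Section~\ref{sec:proof} carries out Step 4 and treats the exceptional covers of $\Alt_6$ and $\Alt_7$.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{Isaacs}. The largest degree of $G$ is $b(G)$, and the number of conjugacy classes is $k(G)$. Numbered results of \cite{BTZ} refer to the arXiv version. We use twice that an irreducible cyclic subgroup of $\Sp_{2k}(p)$ has order dividing $p^k+1$ \cite[II.9.23]{HuppI}.

\begin{lemma}[{\cite[12.3 and 12.4]{Isaacs}}]\label{lem:quot}
Let $G/N$ be solvable and nonabelian, with all proper quotients abelian. Then $\cd(G/N)=\{1,f\}$, and one of the following holds.
\begin{enumerate}
\item[(i)] $G/N$ is a $p$-group. In this case we put $a=1$.
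\item[(ii)] $G/N$ is a Frobenius group with elementary abelian kernel $F/N$ of order $p^a$. The group $G/F$ is cyclic of order $f$ and irreducible on $F/N$, so $a$ is the order of $p$ modulo $f$. For $\psi\in\Irr(F)$, either $f\psi(1)\in\cd(G)$, or $\psi$ vanishes on $F\setminus N$ and $p^a\mid\psi(1)^2$.
\end{enumerate}
In both cases, if $d\in\cd(G)$ and $p^a\nmid d^2$, then $fd/t\in\cd(G)$ for some common divisor $t$ of $f$ and $d$.
\end{lemma}

The last assertion follows from Gallagher's theorem in case (i) and from Clifford's theorem in case (ii). We call a degree of $G$ \emph{maximal} if it divides no other degree of $G$. Thus $f$ divides every maximal degree that is prime to $p$.

\begin{lemma}\label{lem:least}
Let $m$ be the least nonlinear degree of $X$. Then every subgroup of index at most $m$ contains $X'$. If $X$ is metabelian and has a faithful irreducible character of degree $m$, then $X$ has an abelian normal subgroup of index $m$, and $\cd(X)=\{1,m\}$.
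\end{lemma}

\begin{proof}
If $|X:U|\le m$, then all constituents of $(1_U)^X$ are linear, so $X'\le U$. In the second assertion the character is monomial, so it is induced from a linear character of a normal subgroup of index $m$. This subgroup is abelian, and It\^o's theorem applies.
\end{proof}

Let $V$ afford $\varphi\in\Irr(X)$ and let $K\unlhd X$. Write $\varphi_K=e(\theta_1+\dots+\theta_t)$, with distinct $\theta_i\in\Irr(K)$ of degree $w$. The image of $\mathbb{C}K$ in $\End(V)$ is a sum of $t$ matrix algebras of size $w$. We denote the span of its commutators by $\Ad_K(\varphi)$. This is an $X$-submodule of $\End(V)$ of dimension $t(w^2-1)$, and it has no nonzero $K$-fixed vector.

\begin{lemma}[{\cite[Lemma 2.4 and proof of Theorem 5.1]{BTZ}}]\label{lem:chief}
Let $S^k$ be a nonabelian chief factor of $G$, with $S$ simple. If $\theta\in\Irr(S)$ extends to $\Aut(S)$, then $\theta(1)^k$ and $k\theta(1)$ lie in $\cd(G)$.

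Let $S\ne{}^2\mathrm{F}_4(2)'$ be of Lie type in characteristic $p$. Then its Steinberg character, of degree $|S|_p$, extends to $\Aut(S)$. Unless $S\cong\PSL_2(q)$, so does some nonlinear irreducible character of smaller degree.
\end{lemma}

\begin{lemma}\label{lem:classes}
Let $N\unlhd G$ and $\theta\in\Irr(N)$, and let $I_G(\theta)/N\le J\le\overline G=G/N$. Then
$$b(G)^2\ge|\overline G|\,|\overline G:J|/k(J).$$
\end{lemma}

\begin{proof}
Put $J_0=I_G(\theta)/N$. At most $k(J_0)$ irreducible characters $\tau$ of $I_G(\theta)$ lie over $\theta$ \cite{Gal}, and $\sum_\tau(\tau(1)/\theta(1))^2=|J_0|$. Inducing the largest one gives $b(G)^2\ge|\overline G|^2/(|J_0|k(J_0))$. Finally $|J_0|k(J_0)\le|J|k(J)$, because both sides count commuting pairs.
\end{proof}

\section{Character degrees of the symmetric groups and their covers}\label{sec:degrees}

A partition $\lambda$ of $n$ labels an irreducible character of $\Sym_n$, whose degree $f_\lambda$ is given by the hook formula. On $\Alt_n$ this character stays irreducible unless $\lambda$ is self-conjugate, in which case it splits into two characters of equal degree. We call the degrees of $\Sym_n$ and $\Alt_n$ \emph{ordinary}.

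The faithful irreducible characters of $\hS_n$ have degrees
$$2^{\lfloor(n-l)/2\rfloor}\frac{n!}{\lambda_1!\cdots\lambda_l!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j},$$
where $\lambda$ runs over the partitions of $n$ with distinct parts and $l$ is the number of parts. On $\hA_n$ they stay irreducible if $n-l$ is odd, and split into two characters of equal degree otherwise; see \cite[\S2]{BNOT}. The faithful degrees of $\hS_n$ and $\hA_n$ are the \emph{spin} degrees. Put
$$\D_n=\cd(\hA_n)\cup\cd(\hS_n),\qquad\beta_n=\max\D_n.$$
Every member of $\D_n$ divides $n!$, and $\beta_n^2<n!$.

Table~\ref{tab:small} is obtained from the two degree formulas; for $n\le13$ see also \cite{atlas}. In it, $\gamma_n$ is the largest spin degree of $\hA_n$, and $e_n$ is the degree of an irreducible character of $\Alt_n$ that extends to $\Aut(\Alt_n)$. The formulas also give $\beta_{15}=513216$. By \cite{BBOO,BO}, every prime power in $\D_n$ with $n\le14$ appears in the table.

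\begin{table}[ht]
\caption{The sets $\D_n$ (for $n\ge10$, only the members up to $150$)}\label{tab:small}
\small
\begin{tabular}{r|p{7.6cm}|rrr}\hline
$n$&$\D_n$&$\beta_n$&$\gamma_n$&$e_n$\\\hline
5&1, 2, 3, 4, 5, 6&6&6&5\\
6&1, 4, 5, 8, 9, 10, 16, 20&20&10&9\\
7&1, 4, 6, 8, 10, 14, 15, 20, 21, 28, 35, 36&36&36&35\\
8&1, 7, 8, 14, 20, 21, 24, 28, 35, 42, 45, 48, 56, 64, 70, 90, 112&112&64&70\\
9&1, 8, 16, 21, 27, 28, 35, 42, 48, 56, 70, 84, 96, 105, 112, 120, 160, 162, 168, 189, 216, 224, 240, 336&336&224&189\\
10&1, 9, 16, 35, 36, 42, 48, 64, 75, 84, 90, 96, 126, 128&800&800&350\\
11&1, 10, 16, 32, 44, 45, 110, 120, 126, 132, 144&3168&1584&1232\\
12&1, 11, 32, 54, 55, 132&7776&7776&5775\\
13&1, 12, 32, 64, 65, 66&41600&20800&7371\\
14&1, 13, 64, 77, 78&96096&96096&8085\\\hline
\end{tabular}
\end{table}

For $n\ge15$ we use the following notation throughout:
\begin{gather*}
m=n-1,\qquad d_2=\tfrac12n(n-3),\qquad d_3=\tfrac12(n-1)(n-2),\\
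d_4=\tfrac16n(n-1)(n-5),\qquad d_5=\tfrac16(n-1)(n-2)(n-3),\qquad d_6=\tfrac13n(n-2)(n-4),\\
\sigma=2^{\lfloor(n-2)/2\rfloor},\qquad\sigma'=2^{\lfloor(n-1)/2\rfloor},\qquad\delta=2^{\lfloor(n-3)/2\rfloor}(n-2).
\end{gather*}
Here $\sigma$ and $\sigma'$ are the \emph{basic} spin degrees of $\hA_n$ and $\hS_n$. The partition $(n-1,1)$ gives the spin degree $\delta$ of $\hA_n$. The corresponding degree of $\hS_n$ is $\delta$ for odd $n$ and $2\delta$ for even $n$.

\begin{lemma}\label{lem:data}
Let $n\ge15$.
\begin{enumerate}
\item[(a)] For each of $\hA_n$ and $\hS_n$, every nonbasic spin degree is at least the one labelled by $(n-1,1)$. The $2$-part of every spin degree exceeds $n$.
\item[(b)] The members of $\D_n$ below $d_4$ are among $1,m,d_2,d_3,\sigma,\sigma'$. If $n$ is an odd prime power, the members below $d_6$ are among these and $d_4,d_5$.
\item[(c)] An ordinary degree that is a nontrivial prime power equals $m$.
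\item[(d)] Neither $md_2$ nor $md_2/2$ lies in $\D_n$. If $n$ is an odd prime power, the only members of $\D_n$ that divide $md_2$ are $1$, $m$ and $d_2$.
\item[(e)] Put $f^*=\binom{2k}{k}$ if $n=2k+1$, and $f^*=\binom{2k}{k}(k-1)^2/(2k-1)$ if $n=2k$. Then $f^*\in\cd(\Sym_n)\setminus\cd(\Alt_n)$ and $f^*/2\in\cd(\Alt_n)\setminus\cd(\Sym_n)$. If $n\ne18$, no spin degree divides $f^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertion follows from the main theorem of \cite{KT}. Let $s(n)$ be the binary digit sum of $n$. By \cite{Wagner}, every spin degree is divisible by $2^{\lfloor(n-s(n)-1)/2\rfloor}$, and this exceeds $n$.

(b) Since $\delta\ge d_6$, only ordinary degrees need attention. For $\Sym_n$ see \cite{Rasala}. For $\Alt_n$ see \cite[Lemma 3.1]{BTZ}, which leaves only the second assertion for $n=17,19$. A self-conjugate partition of $17$ or $19$ contains $(9,1^8)$, $(5,3,3,1,1)$ or $(4,4,3,2)$. Its degree is therefore at least $8580>2d_6$.

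(c) This is \cite[Theorems 2.4 and 5.1]{BBOO}.

(d) The $2$-part of $md_2$ is at most $n$, so no spin degree divides $md_2$. By \cite[Lemma 3.3(c)]{BTZ}, none of $md_2$, $md_2/2$, $md_2/4$ lies in $\cd(\Alt_n)$, which gives the first assertion. Proper divisors of $md_2$ are less than $d_6$. If $d_3$, $d_4$ or $d_5$ divided $md_2$, then $n-2$ or $n-5$ would divide $6$. Now apply (b).

(e) The number $f^*$ is the degree labelled by $(k+1,1^k)$ or $(k,2,1^{k-2})$. The first assertion is the theorem of Debaene \cite{Debaene}; see also \cite[Remarks 1.2(6)]{BTZ}. The $2$-part of $f^*$ is $2^{s(k)}$ for odd $n$, and $2^{s(k)}((k-1)_2)^2$ for even $n$. For $n\ne18$ this is less than the power of $2$ used in (a).
\end{proof}

\begin{lemma}\label{lem:sums}
Let $n\ge15$, let $\cd(X)\subseteq\D_n$, and let $W$ be a $\mathbb{C}X$-module without linear constituents.
\begin{enumerate}
\item[(a)] If $\dim W\le m^2/3-3$, then $m$ divides $\dim W$.
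\item[(b)] $\dim W\ne m^2/2-2$.
\item[(c)] If $\dim W=m^2-1$, then $W$ has an irreducible constituent of degree $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m^2<d_4$, the constituents have degrees among $m,d_2,d_3,\sigma,\sigma'$. The last two can occur only for $n\le19$. Part (a) holds because $d_2$ and $\sigma$ exceed $m^2/3-3$.

In (b), $m$ is even and does not divide $m^2/2-2$. Subtracting $d_2$ or $d_3$ leaves a positive number less than $m$. A basic spin degree fits only when $n=15$, and there $96-64$ is not a multiple of $14$.

For (c), suppose that $m$ is not used. As $2d_3<m^2-1<3d_2$, a basic spin degree is used. What remains is $131$ or $67$ for $n=15$, and $96,127,32,67$ for $n=16,17,18,19$. None of these is a sum of the numbers $d_2,d_3,\sigma,\sigma'$.
\end{proof}

The next lemma will separate $\hS_n$ from a closely related extension of $\hA_n$. Its final induction uses the branching rule in the manner of \cite{James}.

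\begin{lemma}\label{lem:delta}
If $n\ge15$ is odd, then $\delta\notin\cd(\Sym_n)$.
\end{lemma}

\begin{proof}
We write $\delta_n$ for $\delta$. Let $\lambda=(n-j,\mu)$ be a partition of $n$ whose first row is at least as long as its first column. Pad $\mu$ with zeros to length $j$. The hook formula gives
\begin{equation}\label{eq:hook}
f_\lambda=\frac{f_\mu}{j!}\,x_1\cdots x_j,\qquad x_i=n-j+i-\mu_i,\qquad n-2j<x_1<\dots<x_j\le n.
\end{equation}

\smallskip
{\bf Case 1:} $j\le(n+1)/4$. Suppose that $f_\lambda=\delta_n$. The $x_i$ lie in $(n/2,n]$, so their odd parts are distinct. The odd part of their product is thus at least $1\cdot3\cdots(2j-1)$. Hence $n-2$, the odd part of $f_\lambda$, is at least the odd part of $\binom{2j}{j}$.

If $j\le3$, then $f_\lambda\le d_6<\delta_n$. If $j=4$, then $n\ge37$ and $f_\lambda\le n^4<\delta_n$. If $j\ge5$, the odd part of $\binom{2j}j$ is at least $\max(63,2^j)$. Then $n\ge65$ and $f_\lambda\le n^j<n^{\log_2n}<\delta_n$. Each possibility is a contradiction.

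\smallskip
{\bf Case 2:} $j\ge(n+3)/4$. We prove that $f_\lambda>\delta_n$, by induction on odd $n\ge15$. Note that $\delta_{n+4}<\frac{16}3\delta_n$.

First let $j<n/2$. Moving a box of $\mu$ to its first row lowers $x_1$ by one and raises a larger $x_i$ by one, so it decreases the product in \eqref{eq:hook}. Therefore
$$f_\lambda\ge f_{(n-j,j)}=\frac{n!\,(n-2j+1)}{j!\,(n-j+1)!}.$$
The right side is log-concave in $j$, so it is enough to consider $j=\lceil(n+3)/4\rceil$ and $j=(n-1)/2$. For $n=15$ its values there are $1638$ and $1430$, while $\delta_{15}=832$. For $n=17$ they are $3808$ and $4862$, while $\delta_{17}=1920$. Replacing $n$ by $n+4$ multiplies each of the two values by more than $16/3$. This settles $j<n/2$.

Now let $j>n/2$. Then $\lambda$ contains $(4)$, $(3,1)$ and $(2,1,1)$, of degrees $1$, $3$ and $3$. Restriction to $\Sym_{n-4}\times\Sym_4$ gives $f_\lambda\ge7f_\nu$ for some partition $\nu\subseteq\lambda$ of $n-4$. All rows and columns of $\nu$ have length at most $(n-1)/2$. For $n=15$ and $n=17$ this forces $f_\nu\ge132$ and $f_\nu\ge429$ respectively, which is enough. For $n\ge19$, induction gives $f_\nu>\delta_{n-4}$, and so $f_\lambda>\delta_n$.
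\end{proof}

\section{Solvable groups}\label{sec:solvable}

We begin with a version of a theorem of Robinson \cite{Robinson}, and include a proof for completeness.

\begin{lemma}\label{lem:robinson}
Let $G$ be a nonabelian solvable group with least nonlinear degree $m$. Then $G$ has either a quotient with degree set $\{1,m\}$, or a degree in the interval $(m,3m/2]$.
\end{lemma}

\begin{proof}
Choose $\varphi\in\Irr(G)$ of degree $m$ with maximal kernel. We may assume that $\varphi$ is faithful. Write $\varphi=\theta^G$ with $\theta\in\Irr(U)$ primitive, and put $u=|G:U|$ and $s=\theta(1)$. By Lemma~\ref{lem:least}, $G'\le U$. If $s=1$, then $G$ is metabelian and that lemma applies. So let $s>1$. If $\mu\in\Irr(U)$ is nonlinear, then so is every constituent of $\mu^G$; hence $\mu(1)\ge s$.

Put $Y=U/\Ker\,\theta$ and $Z=\bZ(Y)$, and let $M/Z$ be a chief factor of $Y$. By primitivity, $M/Z$ is a nondegenerate symplectic space of order $w^2=r^{2k}$, with $r$ prime and $w\mid s$. Let $J$ be the irreducible group that $Y$ induces on it.

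Suppose that $J$ is nonabelian. By the Fong--Swan theorem, $J$ has a nonlinear irreducible character $\mu$ of degree at most $2k\le w\le s$. Then $\mu^G$ is irreducible of degree $m$. The last nontrivial derived subgroup of $G$ has central image in $Y$, so it lies in the kernel of $\mu^G$. This contradicts the choice of $\varphi$.

So $J$ is cyclic, nontrivial, and of order dividing $w+1$. On $M$, the module $\Ad_M(\theta)$ affords each nontrivial character of $M/Z$ once, and $J$ permutes these characters semiregularly. Hence $U$ has an irreducible character $\mu$ of degree $|J|$. From $w\le s\le|J|$ we get $|J|=w+1$ and $s=w$. Now $\mu^G$ has degree $m+u\le3m/2$ and has no linear constituent, so it is irreducible.
\end{proof}

\begin{theorem}\label{th:nonsolv}
Let $5\le n\le14$, and let $H$ be $\Sym_n$, $\hA_n$ or $\hS_n$. If $\cd(G)=\cd(H)$, then $G$ is nonsolvable.
\end{theorem}

\begin{proof}
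Suppose that $G$ is solvable, and take a quotient as in Lemma~\ref{lem:quot}. We shall use P\'alfy's theorem \cite{Palfy}: among any three primes that divide degrees of a solvable group, some two divide a common degree.

\smallskip
{\bf Case 1:} $n=5$. The degrees $4,5,6$ are maximal, so $(p,f)$ is $(2,5)$ or $(5,2)$. In the first case $p^a=16$, and $d=6$ gives $30\in\cd(G)$, which is false. In the second case $\cd(G)=\{1,\dots,6\}$. Lemma~\ref{lem:quot}(ii) then gives $\cd(F)=\{1,2,3,5\}$, contrary to P\'alfy's theorem.

\smallskip
{\bf Case 2:} $n=6$. The set $\cd(G)$ is $\{1,5,9,10,16\}$, $\{1,4,5,8,9,10\}$ or $\{1,4,5,9,10,16,20\}$. If $p\ne3$, then $f=9$. Taking $d\in\{5,8,16\}$ prime to $p$ then gives a degree divisible by $45$ or $72$, which is impossible. If $p=3$, the maximal degrees force $f=4$ and the third set. Then $\cd(F)=\{1,4,5,9\}$, contrary to P\'alfy's theorem.

\smallskip
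{\bf Case 3:} $n=7$. The degrees $15,20,21,35$ are maximal and $5$ is not a degree. Hence $p=5$ and $f=21$. Now $d=14$ gives a degree divisible by $42$, which is impossible.

\smallskip
{\bf Case 4:} $n=8$. The degrees $20$ and $64$ are maximal, so $p\in\{2,5\}$. If $p=5$, then $f\in\{8,64\}$, and $d=21$ gives a degree divisible by $168$. So $p=2$. Since $8\cdot21>\beta_8$, we are in case (ii) of Lemma~\ref{lem:quot}. The degrees $21$ and $35$ have no proper odd multiples in $\D_8$, so $f=7$ and $p^a=8$. One of $45$ and $90$ is a degree, and it gives a degree divisible by $315$, which is impossible.

\smallskip
{\bf Case 5:} $9\le n\le14$. The least nonlinear degree is $n-1$, and $\D_n$ has no member in $(n-1,\,3(n-1)/2]$. By Lemma~\ref{lem:robinson} we may choose the quotient so that $f=n-1$. For each $p$, Table~\ref{tab:witness} gives a degree $d\in\cd(H)$ with $p^a\nmid d^2$. None of the resulting numbers $fd/t$ lies in $\D_n$, contrary to Lemma~\ref{lem:quot}.
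\end{proof}

\begin{table}[ht]
\caption{Degrees used for $9\le n\le14$}\label{tab:witness}
\begin{tabular}{r|l|l|l}\hline
$n$&$p$&$d$&possible values of $fd/t$\\\hline
9&$p\ne3,7$&189&1512\\
 &$p=7$&162&648, 1296\\
 &$p=3$&35 or 70&280, 560\\
10&any&350&3150\\
11&$p\ne11$&1232&6160, 12320\\
 &$p=11$&45&90, 450\\
12&any&1050 or 2100&11550, 23100\\
13&$p\ne5,11$&495&1980, 5940\\
 &$p=5,11$&7371&29484, 88452\\
14&any&8085&105105\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{th:metabelian}
Let $n\ge15$ and $\{m,d_2\}\subseteq\cd(G)\subseteq\D_n$. Then $G/\Ker\,\varphi$ is not metabelian for some $\varphi\in\Irr(G)$ of degree $m$.
\end{theorem}

\begin{proof}
Assume the contrary, and let $\varphi\in\Irr(G)$ have degree $m$. By Lemma~\ref{lem:least} there is a quotient $G/N$ as in Lemma~\ref{lem:quot}, with $\Ker\,\varphi\le N$ and $f=m$. Put $t=\gcd(m,d_2)$. Then $t=2$ if $n\equiv3\pmod4$, and $t=1$ otherwise.

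If $m$ is a prime power, then $t=1$. So case (i) of Lemma~\ref{lem:quot} would give $md_2\in\cd(G)$, contrary to Lemma~\ref{lem:data}(d). Thus case (ii) holds. Let $G_0/F$ be the subgroup of index $t$ in $G/F$. It is irreducible on $F/N$, because for $t=2$ the group $G/F$ is generated by $G_0/F$ and an involution acting as $-1$.

\medskip
{\bf Claim 1.} \emph{The number $n=p^a$ is odd. If $\chi\in\Irr(G)$ has degree $d_2$ and $\psi$ is an irreducible constituent of $\chi_F$, then $\psi$ is $G_0$-invariant, has degree $d_2$ or $d_2/t$, and is induced from $N$.}

The number of conjugates of $\psi$ divides $t$, which gives the invariance and the degree. By Lemmas~\ref{lem:quot} and \ref{lem:data}(d), $\psi$ vanishes off $N$. By \cite[6.18]{Isaacs}, either $\psi$ is induced from $N$, or $\psi$ is fully ramified over $N$.

In the first case put $q=p^a$, so that $q\equiv1\pmod m$. In the second case put $q=p^{a/2}$. Then $G_0/F$ preserves a nondegenerate alternating form on $F/N$, so $m/t$ divides $q+1$. If $t=2$, then $m/2$ and $q$ are odd. So in the second case $q\equiv-1\pmod m$. In both cases $q$ divides $d_2$, and $q\ge n-2$.

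If $p\ne3$, then $q$ divides $n$ or $n-3$, and hence $q=n$. If $p=3$, then $3\mid n$, and $q/3$ divides $n$ or $n-3$. Thus $q\le3n$, and the congruence leaves only $q=n$ or $q=2n-3$. The latter is impossible because $n/2<(2n-3)/3<n-3$. So $q=n$, and we are in the first case. As $n$ divides $d_2$, it is odd.

\medskip
{\bf Claim 2.} \emph{Every irreducible character of $G$ of degree less than $d_2$ has $F'$ in its kernel.}

Since $n\ge17$, we have $\sigma>d_2$. So we need only consider $\varphi_1\in\Irr(G)$ of degree $m$. Let $\psi_1$ be an irreducible constituent of $(\varphi_1)_F$. Its degree is prime to $p$, so $m\psi_1(1)$ is a degree of $G$ that divides $m^2$. If $n\ne17$, Lemma~\ref{lem:data}(b) gives $\psi_1(1)=1$, as required.

Let $n=17$, and let $N_1<F_1$ be chosen for $\varphi_1$ as $N<F$ were chosen for $\varphi$. Then $F_1/\Ker\,\varphi_1$ is the abelian subgroup of index $m$ given by Lemma~\ref{lem:least}. It therefore suffices to show that $F_1=F$. The subgroup $P=F\cap F_1$ has $2$-power index in $G$. So a character $\chi$ of degree $d_2=7\cdot17$ is irreducible on $P$. By Claim 1, $\chi_P$ vanishes off $P\cap N$ and off $P\cap N_1$. The two quotients of $P$ by these subgroups have order $17$, and their centralizers in $G$ are $F$ and $F_1$.

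If $P\cap N=P\cap N_1$, we are done. Otherwise $\chi_P$ vanishes off $Q=P\cap N\cap N_1$, so $[\chi_Q,\chi_Q]=17^2$. As $17^2\nmid\chi(1)$, the character $\chi_P$ is fully ramified over $Q$. Then $G$ acts on $P/Q$ with determinant $1$. The two quotients are therefore dual modules, and again $F_1=F$.

\medskip
Fix $\chi$ and $\psi$ as in Claim 1.

\medskip
{\bf Claim 3.} \emph{The irreducible constituents of $\chi_{F'}$ are linear.}

Write $\psi=\theta^F$ with $\theta\in\Irr(N)$. Then $I_G(\theta)/N$ lies in a Frobenius complement $I/N$. So $\chi=\eta^G$ for some $\eta\in\Irr(I)$ of degree $s=(n-3)/2$. Write $\eta_{F'}=e(\omega_1+\dots+\omega_u)$, and suppose that $w=\omega_1(1)>1$. The $I$-module $W=\Ad_{F'}(\eta)$ has dimension $u(w^2-1)\le s^2-1$.

Let $\mu\in\Irr(I)$ be a constituent of $W$, and let $\nu\in\Irr(N)$ lie under $\mu$. Suppose that some constituent of $\mu^G$ has degree prime to $p$. Then $\nu$ extends to $F$. Put $J=I_I(\nu)$. By Glauberman's lemma \cite[13.8]{Isaacs}, $J$ fixes one of the extensions. This extension extends further to its inertia group $FJ$. Inducing to $G$ gives an irreducible character over $\nu$ of degree $\nu(1)|I:J|=\mu(1)<d_2$. By Claim 2 we get $F'\le\Ker\,\nu$, which is false since $W$ has no nonzero $F'$-fixed vector.

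Thus all constituents of $W^G$ have degree divisible by $p$. Also $\dim W^G\le n(s^2-1)=\frac32d_4<d_6$. By Lemma~\ref{lem:data}(b), these degrees are $d_2=ns$ or $d_4$, and $d_4$ occurs at most once. Dividing by $n$ gives
$$u(w^2-1)=js+\tfrac23\varepsilon(s^2-1),\qquad j\ge0,\quad\varepsilon\in\{0,1\}.$$
Recall that $s=euw$. If $\varepsilon=0$, then $w$ divides $w^2-1$, which is absurd. If $\varepsilon=1$, then comparing sizes gives $e=u=1$. Then $s^2-1=3js$, which is also absurd.

\medskip
{\bf The final contradiction.} Put $K=\Ker\,\psi$. By Claim 3, $F/K$ is metabelian. By \cite[6.22]{Isaacs} it has an abelian normal subgroup of index $\psi(1)$, so all its degrees divide $d_2$. Let $\psi'\in\Irr(F/K)$ be nonlinear. An irreducible character of $G$ over $\psi'$ has degree dividing $md_2$. By Claim 2 and Lemma~\ref{lem:data}(d), this degree is $d_2$. Hence Claim 1 applies to $\psi'$.

Apply Lemma~\ref{lem:quot} to a suitable quotient $F/K_1$ of $F/K$. Its nonlinear degree $f_1$ is $d_2$ or $d_2/t$, which is not a prime power. So $F/K_1$ is a Frobenius group, with kernel $E/K_1$ say, and $C=F/E$ is cyclic of order $f_1$. Its nonlinear irreducible characters are faithful and $G_0$-invariant, and they vanish off $N$. It follows that $K_1\le E\le N$, that $K_1$ and $E$ are normal in $G_0$, and that $G_0$ fixes every $C$-orbit on $V=\Irr(E/K_1)$.

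Let $x$ generate $G_0$ modulo $F$. It acts on $F/N$ with order $m/t$, so it acts on $C$ with some order $h\ge m/2$. Identify $V$ with the finite field generated by the action of $C$. Each element of $xF$ acts on $V$ semilinearly, with a field automorphism of order $h$. So $|V|\ge2^h$, and each such element fixes at most $|V|^{1/h}$ vectors. The coset $xF$ induces $f_1$ maps, and every vector is fixed by one of them. Therefore
$$d_2\ge f_1\ge|V|^{1-1/h}\ge2^{h-1}\ge2^{(n-3)/2}.$$
This is false for $n\ge17$.
\end{proof}

\section{Nonabelian composition factors}\label{sec:cf}

\begin{theorem}\label{th:large}
Let $n\ge15$ and $\cd(X)\subseteq\D_n$. Suppose that $X$ is not metabelian and has a faithful irreducible character $\varphi$ of degree $m$. Then $X/\bZ(X)\cong\Alt_n$ or $\Sym_n$.
\end{theorem}

\begin{proof}
Let $V$ afford $\varphi$, and put $Z=\bZ(X)$ and $Y=X/Z$.

\medskip
{\bf Claim 1.} \emph{The restriction $\varphi_{X'}$ is irreducible.}

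Write $\varphi_{X'}=e(\theta_1+\dots+\theta_t)$ and $w=\theta_1(1)$. Since $X''\ne1$, we have $w>1$. The module $\Ad_{X'}(\varphi)$ has no linear constituents, and its dimension is $t(w^2-1)=m^2/(e^2t)-t$. Lemma~\ref{lem:sums}(b) excludes $(e,t)=(1,2)$. In every other case with $et>1$, the dimension is at most $m^2/3-3$, so it is divisible by $m=etw$. Then $w$ divides $w^2-1$, a contradiction.

\medskip
Consequently the module $\End_0(V)$ of traceless matrices has no linear constituents, and $\varphi$ is primitive by Lemma~\ref{lem:least}. By Lemma~\ref{lem:sums}(c), $\End_0(V)$ has a constituent of degree $m$. In particular $m\in\cd(Y)$.

\medskip
{\bf Claim 2.} \emph{The group $Y$ is almost simple.}

Let $M/Z$ be a minimal normal subgroup of $Y$. Then $\varphi_M$ is a multiple of an irreducible character of some degree $w>1$. If $w<m$, then Lemma~\ref{lem:sums}(a), applied to $\Ad_M(\varphi)$, gives $m\mid w^2-1$. This is impossible since $w\mid m$. So $\varphi_M$ is irreducible.

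Suppose that $M/Z$ is an elementary abelian $r$-group. Then $\bZ(M)=Z$ and $|M/Z|=m^2$, and $\End(V)$ affords the regular character of $M/Z$. The constituent of degree $m$ gives an $X$-orbit of length $m$ on $\Irr(M/Z)$. By Lemma~\ref{lem:least} the stabilizer is normal, so it acts trivially on this irreducible module. Then $X$ induces a nontrivial $r$-group on an irreducible $\mathbb{F}_r$-module, which is impossible.

So $M/Z\cong S^k$ with $S$ nonabelian simple, and $V$ is a tensor product of $k$ spaces of the same dimension $v$. The traceless matrices of the $k$ factors span an $X$-submodule of $\End_0(V)$ of dimension $k(v^2-1)$. If $k=2$, this dimension is $2m-2$, contrary to Lemma~\ref{lem:sums}(a). If $k\ge3$, it is less than $v^k=m$, because $m\ge14$; this too is impossible. Hence $k=1$. Since $\varphi_{M'}$ is irreducible, $M/Z$ has trivial centralizer in $Y$.

\medskip
{\bf Claim 3.} \emph{The socle $S$ of $Y$ is $\Alt_n$.}

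We know that
\begin{equation}\label{eq:gap}
m=\min(\cd(Y)\setminus\{1\})\ge14,\qquad\cd(Y)\cap(m,m^2)\subseteq\{d_2,d_3,\sigma,\sigma'\}.
\end{equation}
In particular $Y$ determines $n$.

\smallskip
{\bf (3a)} $S=\Alt_l$. Then \eqref{eq:gap} forces $l\ge15$ and $l-1=m$, as required.

\smallskip
{\bf (3b)} $S$ is a sporadic group or the Tits group. By \cite{atlas}, one of the two smallest nonlinear degrees of $Y$ violates \eqref{eq:gap}, unless $S$ is $\mathrm{McL}$, $\mathrm{Co}_2$ or $\mathrm{Co}_3$. For these three groups the degrees $252$, $275$ and $275$ violate it.

\smallskip
{\bf (3c)} $S$ is of Lie type in characteristic $p$, and $|S|_p$ is an ordinary degree. Then $|S|_p=m$ by Lemma~\ref{lem:data}(c), so $S\cong\PSL_2(q)$ with $q=m\ge16$ by Lemma~\ref{lem:chief}. A character of $Y$ lying over a character of $S$ of degree $q+1$ has degree at most $(q+1)|\Out(S)|<d_2$. Since $\sigma>d_2$ here, this contradicts \eqref{eq:gap}.

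\smallskip
{\bf (3d)} $S$ is of Lie type and $|S|_p$ is a spin degree. Then $p=2$ and $|S|_2=2^a\ge\sigma$, so $a\ge6$ and $m\le2a+2$. Thus $S$ has a nonlinear irreducible character of degree at most $2a+2$. By the minimal degrees given in \cite{TZ,Lubeck}, $S$ is one of ten groups. If $S$ is
$$\PSL_4(2),\quad\PSU_3(4),\quad\PSU_4(2),\quad\PSU_5(2)\quad\text{or}\quad\Sp_6(2),$$
then $Y$ has a nonlinear degree at most $12$. For the other five groups, \cite{atlas} and \cite{TZ} give the following data.
$$\begin{array}{l|ccccc}
S&\Sz(8)&\Sp_4(4)&{}^3\mathrm{D}_4(2)&\PSU_6(2)&\PSU_7(2)\\\hline
m&14&18&26&22&42\\
\text{a degree of }Y&35\text{ or }105&50&52&252&43\text{ or }86
\end{array}$$
In all ten cases \eqref{eq:gap} fails.
\end{proof}

\begin{theorem}\label{th:small}
Let $5\le n\le14$ and $\cd(G)\subseteq\D_n$. Then every nonabelian chief factor of $G$ is isomorphic to $\Alt_n$.
\end{theorem}

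\begin{proof}
Let $S^k$ be such a factor, with $S$ simple. Every prime $p$ dividing $|S|$ divides a degree of $S$, by the It\^o--Michler theorem. Hence $p^k\mid n!$, and in particular $p\le n$. We use Lemma~\ref{lem:chief}, Table~\ref{tab:small} and \cite{atlas} throughout.

\smallskip
{\bf (1)} $S$ is of Lie type, including $\Alt_5,\Alt_6,\Alt_8$ but not the Tits group. In characteristic $p$ we have
$$|S|_p^k\in\{4,5,7,8,9,11,13,16,27,32,64,128\}.$$
If $k\ge2$, then $S$ is $\PSL_2(4)$, $\PSL_2(8)$ or $\PSL_3(2)$. Then $5^k$ or $7^k$ lies in $\D_n$, which is false. So $k=1$. The groups $\PSL_2(q)$ with $q=16,27,32,128$, and the group $\PSL_3(3)$, have a prime divisor larger than $n$.

The remaining groups are listed below, with degrees that occur in every almost simple group with socle $S$.
\begin{center}
\begin{tabular}{ll|ll}\hline
$S$&degrees&$S$&degrees\\\hline
$\Alt_5$&4, 5, and 3 or 6&$\PSL_2(64)$&63 or 126\\
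$\Alt_6$&9, 10&$\PSL_3(4)$&20, 64, a multiple of 63\\
$\Alt_8$&7&$\PSU_3(3)$&6, 27\\
$\PSL_2(7)$&6, 7&$\PSU_3(4)$&12, and 13, 26 or 52\\
$\PSL_2(8)$&7, and 9 or 27&$\PSU_4(2)$&81\\
$\PSL_2(11)$&10, 11&$\Sz(8)$&91\\
$\PSL_2(13)$&12, 13&&\\\hline
\end{tabular}
\end{center}
Together with the bound on the prime divisors of $|S|$, this leaves only $S\cong\Alt_n$.

\smallskip
{\bf (2)} $S$ is any other group. Then $|S|$ has a prime divisor at least $7$. If $k\ge2$, then $n=14$, $k=2$, and $S$ is $\Alt_7$, $\Alt_9$, $\Alt_{10}$ or $\mathrm{J}_2$. This gives the degree $12$, $16$, $18$ or $72$, none of which lies in $\D_{14}$. So $k=1$.

If $S=\Alt_l$, then $l-1\in\D_n$ and $l\le16$, and the primes up to $l$ are at most $n$. For $l=9$ we also have $27\in\D_n$. These conditions force $l=n$.

Otherwise $S$ is one of the following groups, and the degrees in brackets occur in $G$:
\begin{gather*}
\mathrm{M}_{11}\ (10,11),\quad\mathrm{M}_{12}\ (45,54),\quad\mathrm{M}_{22}\ (21),\quad\mathrm{J}_2\ (63),\\
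\mathrm{HS}\ (22),\quad\mathrm{McL}\ (22),\quad\mathrm{Suz}\ (143),\quad{}^2\mathrm{F}_4(2)'\ (27),
\end{gather*}
or $S=\mathrm{Fi}_{22}$, which has a degree larger than $\beta_{14}$. Each is excluded by Table~\ref{tab:small} and the bound on the prime divisors.
\end{proof}

\section{Finite perfect groups}\label{sec:perfect}

\begin{lemma}\label{lem:module}
Let $n\ge5$. Let $L$ be a perfect group with an abelian minimal normal subgroup $M$ that is not central. Suppose that $Q=L/M$ is quasisimple with $Q/\bZ(Q)\cong\Alt_n$. Then $b(L)>\beta_n$.
\end{lemma}

\begin{proof}
For $\lambda\in\Irr(M)$, let $J_\lambda\le\Alt_n$ be the image of its stabilizer in $Q$. If $\lambda\ne1$, then $J_\lambda$ is a proper subgroup, because $\bZ(Q)$ has no proper supplement in $Q$. Let $N/M=\bZ(Q)$, and apply Lemma~\ref{lem:classes} to a character of $N$ over $\lambda$. This gives
\begin{equation}\label{eq:bound}
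b(L)^2\ge\frac{n!}2\cdot\frac{|\Alt_n:J|}{k(J)}\qquad\text{whenever }J_\lambda\le J\le\Alt_n.
\end{equation}

For $n=5,6,7,8$, every maximal subgroup $J$ has $k(J)/|\Alt_n:J|$ at most $4/5$, $5/6$, $1$, $9/8$ respectively. The corresponding values of $n!/(2\beta_n^2)$ are $5/3$, $9/10$, $35/18$, $45/28$. So the lemma holds for these $n$.

Now let $n\ge9$, so that $|\bZ(Q)|\le2$. For $\Sigma\subseteq\{1,\dots,n\}$, let $A(\Sigma)$ be the pointwise stabilizer of $\Sigma$ in $\Alt_n$. Call $\Sigma$ a \emph{support} of $\lambda$ if $|\Sigma|<n/3$ and $A(\Sigma)\le J_\lambda$. We claim that some $\lambda$ has no support.

Suppose not. Choose $\lambda$ for which the least size $k$ of a support is as large as possible, and let $\Sigma$ be a support of $\lambda$ of size $k$. Then $k\ge1$. Choose $g\in Q$ with $\Sigma^g\cap\Sigma=\emptyset$, and let $\Sigma'$ be a support of $\mu=\lambda\lambda^g$ with $|\Sigma'|\le k$.

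Each $3$-cycle has a unique lift of order $3$ in $Q$, and the $3$-cycle lies in $J_\nu$ exactly when this lift fixes $\nu$. Since $\lambda=\mu(\lambda^g)^{-1}$, we obtain $A(\Sigma'\cup\Sigma^g)\le J_\lambda$. The complements of $\Sigma$ and of $\Sigma'\cup\Sigma^g$ each have at least four points, and they meet because $3k<n$. Therefore $A(\Sigma)$ and $A(\Sigma'\cup\Sigma^g)$ generate $A(\Sigma\cap\Sigma')$. By minimality, $\Sigma\subseteq\Sigma'$. In the same way $\Sigma^g\subseteq\Sigma'$. So $2k\le k$, a contradiction.

Take $\lambda$ without a support, and put $J=J_\lambda$. By \cite[Theorem 5.2A]{DM}, either $|\Alt_n:J|\ge\binom n{\lceil n/3\rceil}$, or $n$ is even and $|\Alt_n:J|=\frac12\binom n{n/2}$. By \cite{GM}, $k(J)\le5^{(n-1)/3}$.

Both bounds for the index exceed $5^{(n-1)/3}$ when $9\le n\le15$, and exceed $2\cdot5^{(n-1)/3}$ when $16\le n\le18$. The latter inequalities persist for larger $n$. Indeed, the first bound grows by a factor greater than $5$ when $n$ increases by $3$, and the second by a factor greater than $3$ when $n$ increases by $2$.

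So \eqref{eq:bound} gives $b(L)^2>n!>\beta_n^2$ for $n\ge16$. For $9\le n\le15$ it gives $b(L)^2>n!/2$, and $n!/2>\beta_n^2$ by the values in Section~\ref{sec:degrees}.
\end{proof}

\begin{theorem}\label{th:perfect}
Let $n\ge5$, and let $G$ have a composition factor $\Alt_n$. Suppose that every degree of $G$ divides $n!$ and is at most $\beta_n$. Then the last term $L$ of the derived series of $G$ is quasisimple with $L/\bZ(L)\cong\Alt_n$, and $\bC_G(L)$ is the solvable radical of $G$.
\end{theorem}

\begin{proof}
Let $R$ be the solvable radical. Suppose that a simple group $T$ occurs $j$ times in the socle of $G/R$, and let $p\ge5$ be a prime dividing $|T|$. Then $p^j$ divides a degree of $G$, so $j<n$. Outer automorphism groups of simple groups are solvable, so the composition factor $\Alt_n$ must lie in the socle.

Suppose that the socle has a further factor $T$, and choose $p$ as before. By \cite{GO}, $\Alt_n$ has an irreducible character of $p$-defect zero. So $\Alt_n\times T$ has a degree that does not divide $n!$, which is impossible. Thus $G/R$ is almost simple, and $L/(L\cap R)\cong\Alt_n$.

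Put $U=[L\cap R,L]$. Then $L/U$ is quasisimple, and $[U,L]=U$ by the three subgroups lemma. If $U\ne1$, take a chief factor $U/U_1$ of $L$. It is abelian and not central, so Lemma~\ref{lem:module} gives $b(G)\ge b(L/U_1)>\beta_n$. Hence $U=1$ and $L$ is quasisimple. Now $[L,R]\le\bZ(L)$, so $[L,R]=1$ and $R=\bC_G(L)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first compute the degrees of the groups that remain.

\begin{lemma}\label{lem:shape}
Suppose that $L=G'$ is $\Alt_n$ or $\hA_n$. Put $R=\bC_G(L)$, and suppose that $G/R$ is $\Alt_n$ or $\Sym_n$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $R=\bZ(G)$ and $\cd(G)=\cd(H_1)$. Here $H_1$ is the one among $\Alt_n,\Sym_n,\hA_n,\hS_n$ with $H_1'\cong L$ and $H_1/\bZ(H_1)\cong G/R$.
\item[(ii)] $R\ne\bZ(G)$, $L\cong\hA_n$ and $\cd(G)=\cd(G/R)\cup2^i\mathcal{S}$. Here $i\ge1$, and $\mathcal{S}$ is the set of spin degrees of $\hA_n$ or of $\hS_n$.
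\end{enumerate}
\end{lemma}

\begin{proof}
We have $[G,R]\le L\cap R=\bZ(L)$ and $|G:LR|\le2$. So $R/\bZ(L)$ is central in $G/\bZ(L)$, and Clifford theory gives $\cd(G/\bZ(L))=\cd(G/R)$. This settles the case $L=\Alt_n$.

Otherwise let $\alpha$ be the nontrivial character of $\bZ(L)$. The characters $\rho\in\Irr(R|\alpha)$ have a common degree $2^j$, and they differ by $G$-invariant linear characters. So either all or none of them are $G$-invariant. The irreducible characters of the central product $LR$ over $\alpha$ are the products $\xi\rho$ with $\xi\in\Irr(L|\alpha)$.

If the $\rho$ are invariant, the degrees of $G$ over $\alpha$ are $2^j$ times the spin degrees of the cover of $G/R$. If they are not, these degrees are $2^{j+1}$ times the spin degrees of $\hA_n$. Finally, $R$ is central exactly when $j=0$ and the $\rho$ are invariant.
\end{proof}

\begin{theorem}\label{th:big}
Let $n\ge15$. Suppose that either $H\in\{\Alt_n,\Sym_n\}$ and $\{m,d_2\}\subseteq\cd(G)\subseteq\cd(H)$, or $H\in\{\hA_n,\hS_n\}$ and $\cd(G)=\cd(H)$. Then $G'\cong H'$ and $G/\bZ(G)\cong H/\bZ(H)$.
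\end{theorem}

\begin{proof}
By Theorems~\ref{th:metabelian}, \ref{th:large} and \ref{th:perfect}, the last term $L$ of the derived series is $\Alt_n$ or $\hA_n$. With $R=\bC_G(L)$, the quotient $G/R$ is $\Alt_n$ or $\Sym_n$.

\smallskip
{\bf (a)} \emph{If $H$ is a double cover, then $L\cong\hA_n$.} Suppose that $L=\Alt_n$. A character of $G$ of basic spin degree lies over some $\xi\times\rho\in\Irr(L\times R)$. Both $\xi(1)$ and $\rho(1)$ are powers of $2$. Since $\xi(1)\le m$ by Lemma~\ref{lem:data}(c), and $\sigma>2m$, we have $\rho(1)>1$. So $G/L$ has a degree $y\in\{\rho(1),2\rho(1)\}$, and either $y=m$ or $y\ge\sigma$.

If $y=m$, then Gallagher's theorem gives $md_2\in\cd(G)$, contrary to Lemma~\ref{lem:data}(d). So $\rho(1)\ge\sigma/2$. Let $P(n)$ be the number of partitions of $n$, so that $k(\Alt_n)\le2P(n)$. Then
$$b(G)^2\ge b(\Alt_n)^2\rho(1)^2\ge\frac{n!}{4P(n)}\cdot2^{n-5}>n!,$$
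because $P(15)=176<2^8$ and $P(n+1)\le2P(n)$. This is a contradiction.

\smallskip
{\bf (b)} \emph{$L=G'$.} Otherwise $G/L$ has a degree at least $14$, so $R/\bZ(L)$ has an irreducible character $\rho_0$ of degree at least $7$. Let $\alpha\in\Irr(\bZ(L))$ and $\rho\in\Irr(R|\alpha)$, and let $\rho_1$ be an irreducible constituent of $\rho\rho_0$. Then $\rho_0$ is a constituent of $\rho_1\bar\rho$. So one of $\rho$ and $\rho_1$, both of which lie over $\alpha$, has degree at least $3$. Hence $b(G)\ge3b(L)$. But (a) gives $b(H)\le2b(H')\le2b(L)$, a contradiction.

\smallskip
Lemma~\ref{lem:shape} now applies.

\smallskip
{\bf (c)} \emph{The case $H\in\{\Alt_n,\Sym_n\}$.} If $L\cong\hA_n$, then $G$ has a degree that is a power of $2$ and at least $\sigma$, contrary to Lemma~\ref{lem:data}(c). So $L\cong\Alt_n$ and $R=\bZ(G)$. Lemma~\ref{lem:data}(e) then gives $G/R\cong H$.

\smallskip
{\bf (d)} \emph{The case $H\in\{\hA_n,\hS_n\}$.} First let $n\ne18$. By Lemma~\ref{lem:data}(e), $f^*\in\cd(G)$ exactly when $G/R\cong\Sym_n$, and $f^*\in\cd(H)$ exactly when $H=\hS_n$. So $G/R\cong H/\bZ(H)$.

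Next we exclude case (ii) of Lemma~\ref{lem:shape}, for all $n$. In that case $\sigma\notin\cd(G)$. So $H=\hS_n$ and $n$ is odd, and hence $G/R\cong\Sym_n$ and $\delta\in\cd(G)$. The set $2^i\mathcal{S}$ consists of powers of $2$ and of numbers at least $2\delta$. Therefore $\delta\in\cd(\Sym_n)$, contrary to Lemma~\ref{lem:delta}. So $R=\bZ(G)$.

Finally, if $n=18$, then $\delta=2^{11}$ lies in $\cd(\hA_{18})$ but not in $\cd(\hS_{18})$, by parts (a) and (c) of Lemma~\ref{lem:data}. So $G/R\cong H/\bZ(H)$ in this case too.
\end{proof}

\begin{theorem}\label{th:little}
Let $5\le n\le14$, let $H$ be $\Sym_n$, $\hA_n$ or $\hS_n$, and suppose that $\cd(G)=\cd(H)$. Then $G$ has the structure stated in Theorem~\ref{th:main}.
\end{theorem}

\begin{proof}
By Theorems~\ref{th:nonsolv}, \ref{th:small} and \ref{th:perfect}, the last term $L$ of the derived series is a quasisimple cover of $\Alt_n$. Put $R=\bC_G(L)$. The groups $3\cdot\Alt_6$ and $3\cdot\Alt_7$ have the degrees $15$ and $24$, which divide no member of $\D_6$ and $\D_7$ respectively. So $L$ is $\Alt_n$ or $\hA_n$.

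If $y\in\cd(G/L)$, then $ye_n\in\cd(G)$ by Gallagher's theorem. Table~\ref{tab:small} forces $y=1$, so $L=G'$. For $n=6$, a character of $G$ of degree $5$ is then irreducible on $L$, and the stabilizer of its restriction in $\Aut(\Alt_6)$ is $\Sym_6$. So $G/R\le\Sym_n$ for every $n$, and Lemma~\ref{lem:shape} applies.

In case (ii) of that lemma we have $2\gamma_n\le\beta_n$. Hence $n\in\{6,11,13\}$, $i=1$, and $\mathcal{S}$ consists of the spin degrees of $\hA_n$. For $n=6$ this puts both $8$ and $16$ in $\cd(H)$. For $n=11$ it puts $2\cdot144$ in $\D_{11}$, and for $n=13$ it puts $2\cdot352$ in $\D_{13}$. All three conclusions are false.

So case (i) holds, and it remains to compare the four degree sets. The sets $\cd(\Alt_n)$ and $\cd(\Sym_n)$ differ by \cite{Debaene}. Each double cover other than $\hS_5$ has a degree that is not ordinary: take $160$ for $n=9$, and the basic spin degree otherwise. For $n=5,\dots,14$, the set $\cd(\hA_n)\setminus\cd(\hS_n)$ contains $2$, $8$, $4$, $24$, $21$, $64$, $16$, $160$, $32$, $384$ respectively. So the only coincidence is $\cd(\Sym_5)=\cd(\hS_5)$.
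\end{proof}

\begin{theorem}\label{th:exceptional}
Let $H$ be $3\cdot\Alt_n$ or $6\cdot\Alt_n$, where $n\in\{6,7\}$. If $\cd(G)=\cd(H)$, then $G=G'\bZ(G)$ and $G'\cong H$.
\end{theorem}

\begin{proof}
By \cite{atlas},
\begin{align*}
\cd(3\cdot\Alt_6)&=\{1,3,5,6,8,9,10,15\},&\cd(6\cdot\Alt_6)&=\cd(3\cdot\Alt_6)\cup\{4,12\},\\
\cd(3\cdot\Alt_7)&=\{1,6,10,14,15,21,24,35\},&\cd(6\cdot\Alt_7)&=\cd(3\cdot\Alt_7)\cup\{4,20,36\}.
\end{align*}

{\bf (a)} \emph{$G$ is nonsolvable.} Otherwise apply Lemma~\ref{lem:quot}. For $n=7$, the maximal degrees $14,15,21,24,35$ leave no value for $f$. For $n=6$, the maximal degrees $8,9,10,15$ force $f=3$ and $p^a=4$.

A character of degree $10$ is then irreducible on $F$ and vanishes on $F\setminus N$. So it is fully ramified over a $G$-invariant $\theta\in\Irr(N)$ of degree $5$. By \cite[6.25]{Isaacs}, $\det\theta$ does not extend to $F$. So a unique irreducible character of $F$ lies over $\det\theta$, and it has degree $2$. This character extends to $G$, but $2\notin\cd(G)$.

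\smallskip
{\bf (b)} \emph{$\Alt_n$ is a composition factor.} Let $S^k$ be a nonabelian chief factor. Since $25$ and $49$ do not divide $n!$, we have $k=1$.

Let $n=7$. If $S$ is of Lie type, its Steinberg degree must be $4$. Then $S=\Alt_5$ and $5\in\cd(G)$, which is false. Otherwise $S$ is $\Alt_7$, $\Alt_9$, $\Alt_{10}$ or $\mathrm{J}_2$. The last three would give the degrees $8$, $9$ and $63$.

Let $n=6$. Then $S$ is $\Alt_5$, $\Alt_6$ or $\PSU_4(2)$, and the last would give the degree $81$. Suppose that $S=\Alt_5$, and let $C$ be the centralizer of this chief factor. Let $G_1/C\cong\Alt_5$ be the socle of $G/C$. A character of degree $9$ restricts to $G_1$ as $\hat\theta\xi$. Here $\hat\theta$ is the unique extension of an invariant character of $C$, and $\xi\in\Irr(G_1/C)$. Since $45$ divides no degree, $\xi(1)=3$. As $\xi$ is $G$-invariant, $G=G_1$.

Now let $\lambda\in\Irr(C)$ lie under a character of degree $10$. Its orbit has length $1$, $5$ or $10$. Length $1$ would produce one of the degrees $2$, $30$, $50$. Length $10$, with stabilizer $\Sym_3$, would produce the degree $20$. So the length is $5$, and $\lambda$ is linear, since $\lambda(1)=2$ would produce the degree $30$. Let $\lambda_1,\dots,\lambda_5$ be the conjugates of $\lambda$. The product $\lambda_1\lambda_2$ is fixed by a maximal subgroup $\Sym_3$. It is not invariant, because $\lambda_1\lambda_2\ne\lambda_1\lambda_3$. This produces the degree $20$, a contradiction.

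\smallskip
{\bf (c)} \emph{Conclusion.} Theorem~\ref{th:perfect} applies; let $L$ be as there, and put $R=\bC_G(L)$. As in the proof of Theorem~\ref{th:little}, we get $L=G'$ and $G/R\le\Sym_n$, now using $3\cdot9>15$ and $4\cdot35>36$.

Put $d=15$ for $n=6$ and $d=24$ for $n=7$. Since $d\in\cd(G)$, Lemma~\ref{lem:shape} shows that $3$ divides $|\bZ(L)|$. Odd permutations invert the centre of $3\cdot\Alt_n$. So $G/R\cong\Sym_n$ would give a degree at least $2d>b(H)$, and hence $G=LR$.

Now $R'\le\bZ(L)$. If $3$ divides $|R'|$, then $G$ again has a degree at least $2d$. If $2$ divides $|R'|$, then $G$ has a degree at least $2\gamma_n>b(H)$. So $R=\bZ(G)$ and $\cd(L)=\cd(H)$, which gives $L\cong H$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems~\ref{th:main} and \ref{th:two}, and of Corollary~\ref{cor:order}}]
Theorem~\ref{th:two} is contained in Theorem~\ref{th:big}.

In Theorem~\ref{th:main}, the stated conditions on $G$ are necessary by Theorems~\ref{th:big}, \ref{th:little} and \ref{th:exceptional}, together with \cite[Theorem 1.1]{BTZ} for $H=\Alt_n$ and $n\le14$. Conversely, suppose that they hold. If $H$ is quasisimple, then $G=G'\bZ(G)$, so $\cd(G)=\cd(G')=\cd(H)$. Otherwise $\bC_G(G')=\bZ(G)$, and Lemma~\ref{lem:shape}(i) gives $\cd(G)=\cd(H)$.

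In Corollary~\ref{cor:order}, Theorem~\ref{th:main} gives $G/\bZ(G)\cong\Sym_n$, and $|G|=n!$ forces $\bZ(G)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADJ} S.H. Alavi, A. Daneshkhah and A. Jafari, On groups with the same character degrees as almost simple groups with socle sporadic simple groups, arXiv:1601.06380.

\bibitem{BBOO} A. Balog, C. Bessenrodt, J.B. Olsson and K. Ono, Prime power degree representations of the symmetric and alternating groups, \emph{J. London Math. Soc.} (2) {\bf 64} (2001), 344--356.

\bibitem{BNOT} C. Bessenrodt, H.N. Nguyen, J.B. Olsson and H.P. Tong-Viet, Complex group algebras of the double covers of the symmetric and alternating groups, \emph{Algebra Number Theory} {\bf 9} (2015), 601--628.

\bibitem{BO} C. Bessenrodt and J.B. Olsson, Prime power degree representations of the double covers of the symmetric and alternating groups, \emph{J. London Math. Soc.} (2) {\bf 66} (2002), 313--324.

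\bibitem{BTZ} C. Bessenrodt, H.P. Tong-Viet and J. Zhang, Huppert's conjecture for alternating groups, \emph{J. Algebra} {\bf 470} (2017), 353--378; arXiv:1502.03425.

\bibitem{BY} F. Bian and Y. Yang, Almost simple groups with identical character degree multisets, arXiv:2612.04755.

\bibitem{atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{Debaene} K. Debaene, Dimensions of the irreducible representations of the symmetric and alternating group, \emph{Electron. J. Combin.} {\bf 23}(3) (2016), \#P3.49.

\bibitem{DM} J.D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{Gal} P.X. Gallagher, The number of conjugacy classes in a finite group, \emph{Math. Z.} {\bf 118} (1970), 175--179.

\bibitem{GM} M. Garonzi and A. Mar\'oti, On the number of conjugacy classes of a permutation group, \emph{J. Combin. Theory Ser. A} {\bf 133} (2015), 251--260.

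\bibitem{GO} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups, \emph{Trans. Amer. Math. Soc.} {\bf 348} (1996), 331--347.

\bibitem{HMTW} N.N. Hung, P.R. Majozi, H.P. Tong-Viet and T.P. Wakefield, Extending Huppert's conjecture from non-abelian simple groups to quasi-simple groups, \emph{Illinois J. Math.} {\bf 59} (2015), 901--924.

\bibitem{HuppI} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Hupp} B. Huppert, Some simple groups which are determined by the set of their character degrees I, \emph{Illinois J. Math.} {\bf 44} (2000), 828--842.

\bibitem{Isaacs} I.M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{James} G.D. James, On the minimal dimensions of irreducible representations of symmetric groups, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 94} (1983), 417--424.

\bibitem{KT} A.S. Kleshchev and P.H. Tiep, Small-dimensional projective representations of symmetric and alternating groups, \emph{Algebra Number Theory} {\bf 6} (2012), 1773--1816.

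\bibitem{Lubeck} F. L\"ubeck, Smallest degrees of representations of exceptional groups of Lie type, \emph{Comm. Algebra} {\bf 29} (2001), 2147--2169.

\bibitem{Palfy} P.P. P\'alfy, On the character degree graph of solvable groups I: three primes, \emph{Period. Math. Hungar.} {\bf 36} (1998), 61--65.

\bibitem{Rasala} R. Rasala, On the minimal degrees of characters of $S_n$, \emph{J. Algebra} {\bf 45} (1977), 132--181.

\bibitem{Robinson} G.R. Robinson, On the minimal character degree of a finite group, \emph{J. Algebra} {\bf 165} (1994), 401--409.

\bibitem{TZ} P.H. Tiep and A.E. Zalesskii, Minimal characters of the finite classical groups, \emph{Comm. Algebra} {\bf 24} (1996), 2093--2167.

\bibitem{TV} H.P. Tong-Viet, Symmetric groups are determined by their character degrees, \emph{J. Algebra} {\bf 334} (2011), 275--284.

\bibitem{Vas} A.V. Vasil'ev, Arithmetic invariants for finite simple and related groups, \emph{Algebra Logic} {\bf 65} (2026), 21--29; arXiv:2608.12783.

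\bibitem{Wagner} A. Wagner, An observation on the degrees of projective representations of the symmetric and alternating group over an arbitrary field, \emph{Arch. Math.} {\bf 29} (1977), 583--589.

\bibitem{WZ} S. Wang and Z. Zheng, A counterexample to Huppert's conjecture, Hexagon preprint 2610.00529v1 (2026).

\end{thebibliography}

\end{document}
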